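# A short proof of the minimal model theorems for lax prestacks and for morphisms of operadic algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermans constructed minimal models for the box operad encoding lax prestacks and for the box operad encoding morphisms of algebras over a nonsymmetric Koszul operad. His proofs rest on a Koszul duality theory for box operads. We prove both theorems directly, using filtrations on trees. The key observation is that the sum of all trees without thin vertices satisfies the equation of an $A_\infty$-morphism. The proof includes $d^2=0$ with the original signs, and works in every characteristic.

## 1. Introduction

**Previous results.** Box operads were introduced by Dinh Van, Hermans and Lowen [DHL]. Hermans [H] proved two main theorems about them, over a field of characteristic zero.

* The dg box operad $\mathrm{Lax}_\infty$ is a minimal model of the box operad $\mathrm{Lax}$ encoding lax prestacks [H, §8.4].
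* For a nonsymmetric Koszul operad $\mathcal P$, the dg box operad $\mathrm{Mor}(\mathcal P)_\infty$ is a minimal model of $\mathrm{Mor}(\mathcal P)$ and encodes $\infty$-morphisms [H, §7.4]. The analogue for two-coloured operads goes back to [Ma] and [MV].

The first theorem is the harder one, and the proof in [H] is the only one I know. It develops bar and cobar constructions, twisted complexes and comparison lemmas for box operads. It then computes a basis of $\mathrm{Lax}$, the Koszul dual, and the homology of the Koszul complex, the last by a spectral sequence with differentials on arbitrarily late pages. Since $\mathrm{Lax}$ turns out not to be Koszul, the comparison argument must finally be adapted to a truncation that is not a box cooperad. Yuan's recent Koszul duality [Y] concerns vertically discrete structures and does not apply to $\mathrm{Lax}$.

**What is new.** We give direct proofs of both theorems, stated below as Theorems A and B, over an arbitrary field. Theorem A then follows over every commutative ring. We take only definitions from [H] and [DHL]. Koszul duality for box operads is neither used nor reproved, and no basis of $\mathrm{Lax}$ is needed.

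The proof of Theorem A has three steps.

1. The sum $\Phi$ of all trees without thin vertices satisfies the $A_\infty$-morphism equation. This gives $d^2=0$.
2. Modulo trees with a thin root, the components of $\Phi$ with at most one leaf form a basis of the homology.
3. Contracting the associahedron at the root therefore leaves the dual of the bar complex of a tensor product of rings of dual numbers.

**Conventions and tools.** We work over a field $k$, with homological grading and the Koszul sign rule. Besides the Künneth formula and the spectral sequence of a finite filtration, we use three classical facts.

* **(F1)** For $n\ge1$, the arity $n$ part of the nonsymmetric operad $A_\infty$ has homology $k$, in degree $0$. It is the cellular chain complex of an associahedron ([St], [LV, §9.2]).
* **(F2)** The normalised bar complex of an augmented algebra $\Lambda$ computes $\mathrm{Tor}^\Lambda(k,k)$ [ML, Ch. X].
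* **(F3)** Suppose a complex equals $U\oplus V$ as a graded space, $U$ is a subcomplex, and the component $V\to U$ of the differential is bijective. Then the complex is acyclic, being the cone of an isomorphism.

## 2. Definitions and statement

### Box operads

Let $B(p,q,r)$, for $p,q,r\ge0$, be graded vector spaces. A *row* from $p_0$ to $p_n$ is a sequence $y=(y_1,\dots,y_n)$ with $y_i\in B(p_{i-1},q_i,p_i)$. For each $t\ge0$ there is one empty row $\varnothing_t$, from $t$ to $t$.

A *box operad* has a unit $1\in B(0,1,0)$ and multilinear compositions
$$x(y)\in B(p+p_0,\ q_1+\dots+q_n,\ r+p_n)\qquad\text{for }x\in B(p,n,r).$$
They satisfy $1(x)=x=x(1,\dots,1)$ and $(x(y))(z)=x(y(z))$. Here $z$ is cut into consecutive rows $z^i$ of lengths $q_i$, and $y(z)$ is the row $(y_1(z^1),\dots,y_n(z^n))$ with its Koszul sign. For empty rows, $\varnothing_s(\varnothing_t)=\varnothing_{s+t}$.

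An element $u$ of arity $(0,l,0)$ is *thin*. For thin $u$ we put
$$x\circ_iu=x(1,\dots,u,\dots,1),\qquad x\star u=\sum_ix\circ_iu.$$

A free box operad has a basis of *trees*, which are the labelled stackings of [DHL, H]. The unit $1$ is a tree with no vertex and one leaf. If $g$ is a generator with $n$ inputs and $y$ is a row of $n$ trees, then $g(y)$ is a tree with root $g$. Composition is grafting. A tree of arity $(p,q,r)$ has $q$ leaves, and we picture its root at the bottom.

The box operad $\mathrm{Lax}$ has generators $m,f,c$ of arities $(0,2,0)$, $(1,1,1)$, $(2,0,1)$, and relations
$$
\begin{aligned}
m(1,m)&=m(m,1),& f(m)&=m(f,f),\\
m(c,f)&=m(f(f),c),\qquad& m(f(c),c)&=m(c(\varnothing_1),c).
\end{aligned}\tag{1}
$$

### Signs

Let $X=k\xi$ and $Y=k\upsilon$ be lines in degrees $-1$ and $1$. Put
$$S(p,q,r)=\mathrm{Hom}(X^{\otimes q},X)\otimes\mathrm{Hom}(Y^{\otimes r},Y^{\otimes p}).$$
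Compose the first factors as in the endomorphism operad. Compose the second factors by $\varphi(\varphi_1,\dots,\varphi_n)=\varphi\otimes(\varphi_1\circ\dots\circ\varphi_n)$, where $\varnothing_t$ contributes the identity of $Y^{\otimes t}$. By the interchange law, $S$ is a box operad.

The line $S(p,q,r)$ has degree $p-r+q-1$ and basis vector
$$\sigma=\big(\xi^{\otimes q}\mapsto(-1)^{q(q-1)/2}\xi\big)\otimes\big(\upsilon^{\otimes r}\mapsto\upsilon^{\otimes p}\big).$$
With arities as in the definition of $x(y)$, the Koszul rule gives $\sigma(\sigma,\dots,\sigma)=(-1)^e\sigma$, where
$$e=(p_0+p_n)r+\sum_i(q_i-1)(n-i+p-r+p_0-p_{i-1}).$$
Replacing every label of a tree $T$ by $\sigma$ and composing gives $\mathrm{sgn}(T)\,\sigma$ for a sign $\mathrm{sgn}(T)$. By the formula for $e$, this is the desuspended sign of [DHL] and [H, §8.2].

### The model

As a graded box operad, $\mathrm{Lax}_\infty$ is free on generators $m_{p,q}$, for $p+q\ge2$, of arity $(p,q,\min(p,1))$ and degree $p+q-2$. It carries the derivation
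$$
dm_{p,q}=\sum_{T=m_{p,n}\circ_im_{0,l}}(-1)^{p+n}\,\mathrm{sgn}(T)\,T\ -\ \sum_{T}\mathrm{sgn}(T)\,T.\tag{2}
$$
Both sums run over trees with the arity of $m_{p,q}$. The second is present only for $p\ge1$, and runs over the trees whose root is thin and whose other vertices are not. We call the terms of the two sums *upper* and *lower*, according to the position of the new thin vertex.

This is the differential of [H, §8.4]. The upper terms are the stackings of types I and II there, and the lower terms are those of type III. The horizontal connectedness required for type III is automatic here, because each non-thin box has a single horizontal output, as does the whole stacking.

As in [H], a *minimal model* of $B$ is a dg box operad with a quasi-isomorphism to $B$ that is free as a graded box operad and whose differential has zero projection onto the generators.

**Theorem A.** *The derivation (2) squares to zero. The map $\mathrm{Lax}_\infty\to\mathrm{Lax}$ sending $m_{0,2},m_{1,1},m_{2,0}$ to $m,f,c$, and the other generators to zero, is a quasi-isomorphism of dg box operads. It makes $\mathrm{Lax}_\infty$ a minimal model of $\mathrm{Lax}$.*

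## 3. The differential

We first use a grading in which the signs disappear. Let $M$ be the free box operad on the following generators:

* $b_n$, for $n\ge2$, of arity $(0,n,0)$ and degree $-1$;
* $h_{a,n}$, for $a\ge1$ and $a+n\ge2$, of arity $(a,n,1)$ and degree $0$.

### Types

Write an order-preserving surjection $P:\{1,\dots,p\}\to\{1,\dots,r\}$ as its list of fibre sizes $(a_1,\dots,a_r)$. Write $P\oplus Q$ for concatenation of lists, and $PQ$ for composition from left to right.

Extending the partition of [H, §8.1], we attach a surjection to each tree and each row of trees:
$$
\pi(1)=\mathrm{id}_0,\qquad \pi(b_n(y))=\pi(y),\qquad \pi(h_{a,n}(y))=(a)\oplus\pi(y),
$$
$$
\pi(y_1,\dots,y_n)=\pi(y_1)\cdots\pi(y_n),\qquad\pi(\varnothing_t)=\mathrm{id}_t.
$$
By induction, $\pi(x(y))=\pi(x)\oplus\pi(y)$.

A *type* is a pair $\alpha=(P,q)$ with $q\ge0$ whose *weight* $w=p-r+q$ is positive. Types are composed by composing the surjections and adding the numbers $q$. A tree $T$ of arity $(p,q,r)$ has type $(\pi(T),q)$, and its weight is positive by induction. Also $r=0$ exactly when all its vertices are thin.

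There are finitely many trees of each arity. Indeed, in $g(y_1,\dots,y_n)$ we have $n\le w$, and each $y_i$ has a smaller value of $p+w$. The formal sums below are thus finite in each arity.

### Pure trees

Call a tree or a row of trees *pure* if it has no thin vertex. The only pure tree with $r=0$ is $1$. Hence the pure trees with $r=1$ are exactly the generators $h_{a,n}$.

**Lemma 1.** *Let $u$ be a pure row with $\pi(u)=P\oplus Q$. There are unique pure rows $y,z$ with $u=y(z)$, $\pi(y)=P$ and $\pi(z)=Q$.*

*Proof.* Induct on the size $p$ of the source of $P$. If $p=0$, then $y$ must consist of units and $z=u$. Let $p>0$. If $u$ is empty, then $P$ and $Q$ are identities, and $y,z$ must be the corresponding empty rows.

Suppose $u$ has one entry. It is not $1$, so it is $h_{a,n}(u')$, with $P=(a)\oplus P'$ and $\pi(u')=P'\oplus Q$. The solutions are exactly the pairs with $y=h_{a,n}(y')$, $u'=y'(z)$ and $\pi(y')=P'$. By induction there is exactly one.

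Finally, let $u=(u_1,\dots,u_n)$. The composite $\pi(u_1)\cdots\pi(u_n)$ keeps the two summands apart, so every factor does. Thus $\pi(u_i)=P_i\oplus Q_i$ for unique factorisations $P=P_1\cdots P_n$ and $Q=Q_1\cdots Q_n$. Apply the one-entry case to each $u_i$ and concatenate. ∎

Put $b=\sum b_n$ and $h=\sum h_{a,n}$. Let $\Phi$ be the sum of all pure trees. Let $R$ be the sum of all pure rows, including the empty ones, and let $R_j$ be the sum of those ending at $j$. In expressions involving these sums, terms that are not composable are zero.

Every surjection with nonempty target is uniquely of the form $(a)\oplus Q$. So the definition of trees and Lemma 1 give, respectively,
$$
\Phi=1+h(R),\qquad R_1(R)=R-R_0.\tag{3}
$$
Define a derivation of $M$, arity by arity, by
$$
db=-b\star b,\qquad dh=h\star b-b(R_1).\tag{4}
$$
It preserves types, because for $r\le1$ the arity of a tree determines its type.

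**Proposition 2.** *We have $d^2=0$ and*
$$
d\Phi=\Phi\star b-b(R).\tag{5}
$$

*Proof.* Write a dot for concatenation of rows. Associativity gives, for every $x$,
$$
\begin{aligned}
(x\star b)(R)&=x\big(R\cdot b(R)\cdot R\big),\\
x(R)\star b&=x\big(R\cdot(\Phi\star b)\cdot R\big),\\
(x\star b)\star b&=x\star(b\star b).
\end{aligned}\tag{6}
$$
In the last line, the terms with two copies of $b$ on different leaves of $x$ cancel in pairs because $b$ is odd.

We prove (5) by induction on the first index $p$ of the arity. In a tree $h_{a,n}(y)$, each entry of $y$ has a smaller first index than the tree. Hence
$$
\begin{aligned}
d\Phi&=(dh)(R)+h(R\cdot d\Phi\cdot R)\\
&=(h\star b)(R)-b(R_1(R))+h\big(R\cdot(\Phi\star b-b(R))\cdot R\big)\\
&=h(R)\star b-b(R-R_0),
\end{aligned}
$$
by (6) and (3). Since $b(R_0)=b=1\star b$, this is (5).

Next, $d^2b=(b\star b)\star b-b\star(b\star b)=0$. Differentiating (5) gives
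$$
\begin{aligned}
d^2\Phi={}&\big(\Phi\star b-b(R)\big)\star b-\Phi\star(b\star b)\\
&+(b\star b)(R)+b\big(R\cdot(\Phi\star b-b(R))\cdot R\big),
\end{aligned}\tag{7}
$$
and the six terms cancel in pairs by (6). As $h$ is the part of $\Phi$ with $r=1$, we get $d^2h=0$. So the derivation $d^2$ vanishes on all generators. ∎

**Lemma 3.** *There is an isomorphism from $\mathrm{Lax}_\infty$ to the aritywise tensor product $M\otimes S$ that carries the derivation (2) to $d\otimes\mathrm{id}$.*

*Proof.* Send $m_{0,n}$ to $b_n\otimes\sigma$, and $m_{a,n}$ to $h_{a,n}\otimes\sigma$ for $a\ge1$. This preserves degrees. A tree $T$ goes to $\pm\,\mathrm{sgn}(T)\,\overline T\otimes\sigma$, where $\overline T$ is the same tree in $M$, and $\pm$ comes from moving the labels of $\overline T$ to the left of all the $\sigma$'s. So the map is bijective.

For a lower term the sign $\pm$ is $+$, since only the root label is odd and it does not move. For an upper term, $b_l$ moves past the $\sigma$ of the root. That $\sigma$ has degree $n-1$ if $p=0$, and degree $p+n-2$ otherwise. Thus (2) becomes (4). ∎

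## 4. The homology

The trees with a thin root span a subcomplex of $M$. Let $G$ be the quotient. Its basis consists of $1$ and the trees with a non-thin root. Write $M_\alpha$, $G_\alpha$ and $\Phi_\alpha$ for the components of type $\alpha$.

If $\alpha=(P,q)$ with $q\le1$, then $\Phi\star b$ has no component of type $\alpha$, since its terms have at least two leaves. So (5) reads
$$
d\Phi_\alpha=-\sum_{l\ge2}\ \sum_{\alpha=\alpha_1\cdots\alpha_l}b_l(\Phi_{\alpha_1},\dots,\Phi_{\alpha_l}).\tag{8}
$$

**Lemma 4.** *Let $\alpha=(P,q)$. If $q\ge2$, then $G_\alpha$ is acyclic. If $q\le1$, then the class of $\Phi_\alpha$ is a basis of $H(G_\alpha)$.*

*Proof.* Filter $G_\alpha$ by the number of non-thin vertices. A lower term replaces one such vertex by at least two, so the associated graded differential consists of the upper terms.

Call a tree a *block* if its root is non-thin and its other vertices are thin. Let $Z_{a,n}$ be the complex spanned by the blocks of arity $(a,n,1)$, with differential given by the upper terms. Each basis tree of $G$ is obtained uniquely from a pure tree, its *skeleton*, by substituting a block for every vertex. Upper terms preserve the skeleton. So the associated graded complex is the direct sum, over pure trees of type $\alpha$, of tensor products with one factor $Z_{a,n}$ for each vertex $h_{a,n}$.

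For $n\le1$ we have $Z_{a,n}=k\,h_{a,n}$. For $n\ge2$, let $U$ be spanned by the blocks with a unary root, and $V$ by the other blocks. Then $U$ is a subcomplex, and the component $V\to U$ of the differential is the bijection
$$h_{a,l}(y)\longmapsto h_{a,1}(b_l(y)).$$
Hence $Z_{a,n}$ is acyclic by (F3).

Only the skeletons in which every vertex has at most one input remain. These are the towers
$$h_{a_1,1}(\cdots h_{a_r,1}(1)\cdots)\quad\text{of type }((a_1,\dots,a_r),1),\qquad r\ge0,$$
and
$$h_{a_1,1}(\cdots h_{a_j,0}(\varnothing_t)\cdots)\quad\text{of type }((a_1,\dots,a_j)\oplus\mathrm{id}_t,\,0),\qquad a_j\ge2.$$
There is no tower with $q\ge2$, and exactly one of each type with $q\le1$. For $q=0$, the entry $a_j$ is the last entry of $P$ greater than $1$, which exists because $w>0$.

Thus $H(G_\alpha)$ is zero for $q\ge2$ and has dimension at most one for $q\le1$. In the latter case, $\Phi_\alpha$ is nonzero because it contains the tower, and it is a cycle in $G$ by (8). It is not a boundary, since it has degree $0$ and $G$ vanishes in positive degrees. ∎

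**Proposition 5.** *For every type $\alpha$ of weight $w$, the homology of $M_\alpha$ is one-dimensional and lies in degree $1-w$.*

*Proof.* Put $A(n)=M(0,n,0)$. By Lemma 3 this is a shift of $A_\infty(n)$, so by (F1) its homology is $k$, in degree $1-n$.

Define $\tau_1=1$ and $\tau_{n+1}=\tau_n\circ_1b_2$. Consider the operad map $A\to\mathrm{End}_Y$ that sends $b_2$ to $(\upsilon\otimes\upsilon\mapsto\upsilon)$ and the other generators to zero. It kills boundaries, since it kills $b_2\circ_1b_2+b_2\circ_2b_2$. It is nonzero on $\tau_n$. Hence $[\tau_n]$ is a basis of $H(A(n))$, and evaluation in $\mathrm{End}_Y$ gives
$$
[\tau_n\circ_ib_2]=(-1)^{i-1}[\tau_{n+1}].\tag{9}
$$

Every tree is uniquely of the form $\tau(g_1,\dots,g_n)$, where $\tau$ is a tree of $A(n)$ and the $g_i$ are basis trees of $G$. The differential does not decrease $n$. It increases $n$ exactly when it gives some $g_i$ a thin root. So filtering $M_\alpha$ by $n$ gives
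$$E^0=\bigoplus_{n\ge1}\ \bigoplus_{\alpha=\alpha_1\cdots\alpha_n}A(n)\otimes G_{\alpha_1}\otimes\dots\otimes G_{\alpha_n}.$$
By Lemma 4, $E^1$ has a basis of classes
$$[\alpha_1|\cdots|\alpha_n]=[\tau_n(\Phi_{\alpha_1},\dots,\Phi_{\alpha_n})],$$
of degree $1-n$. They are indexed by the factorisations of $\alpha$ into types $\alpha_i=(P_i,q_i)$ with $q_i\le1$. Only the terms $l=2$ of (8) contribute to $d^1$. By (9),
$$
d^1[\alpha_1|\cdots|\alpha_n]=(-1)^{n-1}\sum_{i=1}^n(-1)^i\sum_{\alpha_i=\alpha'\alpha''}[\alpha_1|\cdots|\alpha'|\alpha''|\cdots|\alpha_n].\tag{10}
$$

Write $\alpha=(P,q)$. The surjection $P$ closes $s=p-r$ of the gaps between consecutive elements of $\{1,\dots,p\}$. Number these gaps $1,\dots,s$. To factor $P$ as $P_1\cdots P_n$ is to choose, for each of them, the step at which it closes. Assign to $\alpha_i$ the monomial
$$\theta_0^{\,q_i}\prod_{j\text{ closed at step }i}\theta_j.$$
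This identifies our basis with the ordered factorisations of $\theta_0^{\,q}\theta_1\cdots\theta_s$ into square-free monomials different from $1$. Up to the overall sign $(-1)^{n-1}$, the complex (10) is therefore dual to the part of multidegree $(q,1,\dots,1)$ of the normalised bar complex of
$$\Lambda=k[\theta_0,\dots,\theta_s]/(\theta_0^2,\dots,\theta_s^2).$$

Over $k[\theta]/(\theta^2)$, the minimal free resolution of $k$ has rank one in every degree, and each differential is multiplication by $\theta$. Tensoring these resolutions shows that $\mathrm{Tor}^\Lambda(k,k)$ is one-dimensional in each multidegree $(e_0,\dots,e_s)$, and lies there in homological degree $\sum e_j$. By (F2), $E^2$ is one-dimensional and lies at $n=q+s=w$. ∎

**Proof of Theorem A.** Proposition 2 and Lemma 3 give $d^2=0$. Tensoring with $S$ raises degrees in weight $w$ by $w-1$. So, by Proposition 5, the homology of $\mathrm{Lax}_\infty$ is concentrated in degree $0$.

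All generators of $\mathrm{Lax}_\infty$ have nonnegative degree. Its degree zero part is therefore free on $m=m_{0,2}$, $f=m_{1,1}$ and $c=m_{2,0}$. The boundaries in degree zero form the ideal generated by the differentials of the four generators of degree one. By (2), these are
$$
\begin{aligned}
dm_{0,3}&=m(1,m)-m(m,1),& dm_{1,2}&=f(m)-m(f,f),\\
dm_{2,1}&=m(c,f)-m(f(f),c),\qquad& dm_{3,0}&=m(f(c),c)-m(c(\varnothing_1),c).
\end{aligned}
$$
They are the relations (1). So the map in the theorem is the projection onto $H_0(\mathrm{Lax}_\infty)=\mathrm{Lax}$, and is a quasi-isomorphism. Every term of (2) has at least two vertices, which gives minimality. ∎

**Remark.** The complexes $\mathrm{Lax}_\infty(p,q,r)$ are defined over $\mathbb Z$ and are free of finite rank. Since Theorem A holds over every field, universal coefficients show that their integral homology is free and concentrated in degree $0$. Theorem A therefore holds over every commutative ring.

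## 5. Morphisms of operadic algebras

Let $\mathcal P$ be a nonsymmetric quadratic operad with generators $E$. Its Koszul dual cooperad $C=k\,\mathrm{id}\oplus\overline C$ is graded by weight, with $\overline C$ in positive weights. Assume that $\mathcal P$ is Koszul, that is, the canonical map $\mathcal P_\infty=\Omega C\to\mathcal P$ is a quasi-isomorphism [LV, §7.4].

The box operad $\mathrm{Mor}(\mathcal P)$ is generated by $E$, in thin arities, and by an element $f$ of arity $(1,1,1)$. Its relations are those of $\mathcal P$ together with $f(e)=e(f,\dots,f)$ for $e\in E$.

The graded box operad $N=\mathrm{Mor}(\mathcal P)_\infty$ is free on the following generators, which depend linearly on $y$:

* $b_y$, for $y\in\overline C(n)$, of arity $(0,n,0)$ and degree $|y|-1$;
* $h_y$, for $y\in C(n)$, of arity $(1,n,1)$ and degree $|y|$.

Put $b_{\mathrm{id}}=0$ and $f=h_{\mathrm{id}}$. Write $\sum y'\circ_iy''$ and $\sum(y_0;y_1,\dots,y_l)$ for the infinitesimal and full decompositions of $y$. The differential of [H, §7.4] is
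$$
\begin{aligned}
db_y&=-\sum(-1)^{|y'|}\,b_{y'}\circ_ib_{y''},\\
dh_y&=\sum(-1)^{|y'|}\,h_{y'}\circ_ib_{y''}-\sum b_{y_0}(h_{y_1},\dots,h_{y_l}).
\end{aligned}\tag{11}
$$
We again call the terms of the last sum *lower*, and the others *upper*. If there are nullary operations, an empty row of $f$'s or $h$'s means $\varnothing_1$.

The thin part of $N$ is $\mathcal P_\infty$. Define $\rho:N\to\mathrm{Mor}(\mathcal P)$ by the canonical map on this part, by $\rho(f)=f$, and by $\rho(h_y)=0$ for $y\in\overline C$.

**Theorem B.** *The map $\rho$ makes $\mathrm{Mor}(\mathcal P)_\infty$ a minimal model of $\mathrm{Mor}(\mathcal P)$. This model encodes $\infty$-morphisms of $\mathcal P_\infty$-algebras.*

*Proof.* Regard $b$ and $h$ as maps on $C$, and compose such maps by convolution, that is, after decomposing the argument. Then (11) reads $db=-b\star b$ and $dh=h\star b-b(R)$, where $R$ now stands for rows of $h$'s. By coassociativity, (6) holds with $h$ in place of $\Phi$. So $d^2b=0$ as before, and (7) gives $d^2h=0$.

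The map $\rho$ commutes with $d$. Indeed, for $y$ of weight one, $dh_y$ maps to a relation $f(e)-e(f,\dots,f)$, and in other weights each term maps to zero. No term of (11) is a generator, which gives minimality.

Both box operads vanish unless $p=r$. Fix $p$ and put $N_p=N(p,-,p)$. Let $Z=C\circ\mathcal P_\infty$ be the span of the blocks, defined as in Lemma 4, where $\circ$ is the usual composite of collections. Cutting a tree below each non-thin vertex gives
$$N_p=\mathcal P_\infty\circ Z^{\circ p}.$$

Define the *level* of a vertex as the number of non-thin vertices on the path from the root to it, inclusive. Filter $N_p$ by the sum, over all vertices, of level times weight of the label. This filtration is finite in each total weight. Upper terms preserve the sum. Lower terms decrease it, because they move the positive weight of $y_0$ down one level. So the associated graded complex is $\mathcal P_\infty\circ Z^{\circ p}$, where $Z$ carries the differential given by the upper terms.

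Write $Z=kf\oplus U\oplus V$. Here $U$ is spanned by the blocks other than $f$ that have root $f$, and $V$ by the blocks with root $h_y$ for $y\in\overline C$. Then $U$ is a subcomplex, and the component $V\to U$ is the bijection $h_y(z)\mapsto f(b_y(z))$. By (F3), $kf\to Z$ is a quasi-isomorphism. This is the familiar acyclicity of the universal twisted complex [LV, §6.5]. By the Künneth formula, the filtered chain map
$$j:\mathcal P_\infty\to N_p,\qquad x\mapsto x(f^p,\dots,f^p),$$
is therefore a quasi-isomorphism. Here $f^p$ is the $p$-fold composite of $f$.

The same formula defines $\bar\jmath:\mathcal P\to\mathrm{Mor}(\mathcal P)(p,-,p)$. It is surjective, because the relations move every $f$ up to the leaves. It is injective, because erasing the $f$'s and the indices $p,r$ respects the relations and gives a left inverse. Now $\rho j$ is the quasi-isomorphism $\mathcal P_\infty\to\mathcal P$ followed by $\bar\jmath$. Hence $\rho$ is a quasi-isomorphism.

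Finally, consider an $N$-algebra over a small category, in the sense of [H, §2.2]. It consists of a complex with operations $b_y$ for each object, and multilinear maps $h_y$ from source to target for each arrow, subject only to (11). These are the defining equations of $\mathcal P_\infty$-algebras and of $\infty$-morphisms [LV, §§10.1–10.2]. ∎
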